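\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Composite asymptotic expansions and turning points:\\
a short proof of the Fruchard--Sch\"afke theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Summary.}

This note gives a short proof of the key theorem of the memoir \cite{FS} of
Fruchard and Sch\"afke. The context is the following. Near a turning point, the
solutions of a singularly perturbed equation vary on two scales, $x$ and
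$X=x/\eta$, where $\eta$ is a root of the small parameter. A \emph{composite
asymptotic expansion} (CAE)
\[
\sum_{n\ge0}\big(a_n(x)+g_n(x/\eta)\big)\eta^n
\]
describes both scales at once. The theorem in question,
\cite[Th\'eor\`eme 5.1]{FS}, is of Ramis--Sibuya type. It says that bounded
holomorphic functions on a covering by sectors have Gevrey CAEs, of explicit
type, as soon as their differences are exponentially small.

The original proof uses Cauchy--Heine integrals in $x$, in $\eta$ and in $1/X$.
It has to compare contours attached to different sectors and to move them to
reach every direction. It also needs estimates of incomplete Gamma functions,
and a separate discussion for domains with a hole.

Here we glue the functions by a partition of unity and expand the Cauchy kernel
in a geometric series. There is no contour to choose, and the shape of the
domains near $X=0$ plays no role. All the Gevrey bounds come from the inequality
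$\tau^{c+1/2}e^{-\tau}\le C\,\Gamma(c+1)$. A single estimate, \eqref{master},
gives both the expansion of the fast part in $\eta$ and the expansions of its
coefficients at infinity. We obtain the whole statement, with the same domains
and the same types. Beyond elementary analysis, the proof uses only the formulas
of Cauchy--Pompeiu and Stirling; it does not use the classical Ramis--Sibuya
theorem.

The proof occupies Section~\ref{main}. In Section~\ref{ode} we deduce the
existence of Gevrey CAEs at a turning point, in the quasi-linear and nonlinear
cases together \cite[Th\'eor\`emes 6.12 and 6.15]{FS}. Earlier work, and the
ideas borrowed from it, are discussed in Section~\ref{history}.

\medskip\noindent
\textbf{Keywords:} composite asymptotic expansion, Gevrey series, turning point,
Cauchy transform.

\smallskip\noindent
\textbf{AMS classification:} 30E15, 34E20, 34M30, 34M60, 41A60.

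\tableofcontents

\section{An introductory example.}

Suppose there is only one function $y(x,\eta)$, holomorphic and bounded for
small $\eta\ne0$ and $|\eta|<|x|<1$. Its Laurent decomposition in $x$ reads
\[
y(x,\eta)=a(x,\eta)+G(x/\eta,\eta),\qquad G(\infty,\eta)=0 .
\]
For $|x|\le\frac12$ and $|X|\ge2$, the functions $a(x,\cdot)$ and $G(X,\cdot)$
are holomorphic and uniformly bounded on a fixed punctured disc. Their
singularity at $\eta=0$ is removable, and their Taylor series form a convergent
CAE of $y$.

We shall follow this example in the general case. The functions $a$ and $G$ will
only be smooth in $\eta$, but their $\bar\eta$-derivatives will be flat at $0$,
which is enough for a Taylor formula.

\section{The theorem of Ramis--Sibuya type.}\label{main}

\subsection{Notation and statement.}

Let $S(\alpha,\beta,\rho)=\{0<|z|<\rho,\ \alpha<\arg z<\beta\}\subset\C^*$. The
\emph{quasi-sector} $V(\alpha,\beta,\rho,\mu)$ is obtained from this sector by
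adding the disc $|z|<\mu$ if $\mu\ge0$, and by removing the disc $|z|\le|\mu|$
if $\mu<0$. Given $p,A,B>0$, put
\[
\Gamma_{n,M}=A^{-n/p}B^{-M/p}\,\Gamma\Big(\frac{n+M}p+1\Big).
\]
Constants denoted by $C$, or implied by $O(\cdot)$, never depend on the
variables or on the orders $n,m,N,M$.

\begin{definition}[{\cite[D\'efinitions 4.1 and 4.3]{FS}}]
Let $V$ be an infinite quasi-sector, and let $y$ be defined on a set $E$ of
pairs $(x,\eta)$ with $|x|<r_0$ and $x/\eta\in V$. Then $y$ has a \emph{Gevrey
CAE of order $1/p$ and type $(A^{-1/p},B^{-1/p})$} on $E$ if there are
holomorphic functions $a_n$ on $|x|<r_0$, holomorphic functions $g_n$ on $V$,
and numbers $g_{nm}$ such that, for all $n,N,M\ge0$, we have
$|a_n|\le C\Gamma_{n,0}$ and
\begin{align}
\Big|y(x,\eta)-\sum_{n<N}\big(a_n(x)+g_n(x/\eta)\big)\eta^n\Big|
 &\le C\Gamma_{N,0}|\eta|^N &&\text{on }E,\label{cae1}\\
|X|^M\Big|g_n(X)-\sum_{0<m<M}g_{nm}X^{-m}\Big|
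 &\le C\Gamma_{n,M} &&\text{on }V\setminus\{0\}.\label{cae2}
\end{align}
\end{definition}

\begin{theorem}\label{RS}
Let $p,A,B,\eta_0>0$, $\mu\in\mathbb R$ and $0<r_0<\tilde r_0$, with
$A\le Br_0^p$. Let finitely many sectors $S_l=S(\alpha_l,\beta_l,\eta_0)$ cover
$0<|\eta|<\eta_0$, and let finitely many quasi-sectors
$V^j=V(\alpha^j,\beta^j,\infty,\mu)$ cover the exterior of a disc. Let $y_l^j$
be holomorphic and bounded on
\[
E_l^j=\{(x,\eta):\ \eta\in S_l,\ x/\eta\in V^j,\ |x|<\tilde r_0\},
\]
and assume that, wherever the left-hand sides are defined,
\begin{equation}\label{hyp}
y_l^j-y_k^j=O\big(e^{-A/|\eta|^p}\big),\qquad
y_l^j-y_l^i=O\big(e^{-B|x/\eta|^p}\big).
\end{equation}
Then $y_l^j$ has a Gevrey CAE of order $1/p$ and type $(A^{-1/p},B^{-1/p})$ on
$E_l^j\cap\{|x|<r_0\}$. The $a_n$ and the $g_{nm}$ depend on neither $j$ nor
$l$, and the functions $g_n=g_n^j$ do not depend on $l$.
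\end{theorem}

\noindent\textsc{Remarks.}
1. If $A$ is arbitrary, replace it by $\min(A,Br_0^p)$. This is the constant
$\tilde A$ in the conclusion of \cite[Th\'eor\`eme 5.1]{FS}.

\smallskip\noindent
2. Let us check that Theorem~\ref{RS} contains that statement. There, $S_l$ has
bisector $\varphi_l$ and opening at most $\delta$. For $\eta\in S_l$, the
hypotheses and the conclusion concern, respectively, the points $x$ of
\begin{align*}
\tilde V_l^j(\eta)&=V(\alpha^j+\varphi_l-\delta,\ \beta^j+\varphi_l+\delta,\
   \tilde r_0,\ \tilde\mu|\eta|),\qquad \tilde\mu>\mu,\\
V_l^j(\eta)&=V(\alpha^j+\varphi_l+\delta,\ \beta^j+\varphi_l-\delta,\
   r_0,\ \mu|\eta|).
\end{align*}
It is understood that $V_l^j(\eta)$ lies in the disc $|x|<r_0$, on which the
$a_n$ are defined. Since $|\arg\eta-\varphi_l|<\delta$, we have
$V_l^j(\eta)\subset\{x:(x,\eta)\in E_l^j\}\subset\tilde V_l^j(\eta)$. In
\cite{FS}, \eqref{hyp} is assumed for consecutive indices only, but the
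coverings are good. This means that non-consecutive $S_l$ are disjoint and that
non-consecutive $V^j$ meet in a bounded set. On such a set \eqref{hyp} follows
from boundedness.

\medskip\noindent
\emph{Principle of the proof.} We glue the $y_l^j$ into one smooth function and
cut it off between $|x|=r_0$ and $|x|=\tilde r_0$. The result is the Cauchy
transform of its $\bar x$-derivative. By the Leibniz rule this derivative has
two terms. The one due to the cut-off gives the slow part, and the one due to
the gluing gives the fast part.

\subsection{Two elementary lemmas.}

We use the operator $D=\bar z\,\partial/\partial\bar z$ and the measure
$d\lambda(w)=d^2w/(\pi|w|^2)$, where $d^2w$ is the area element. Both are
invariant under multiplication by nonzero complex numbers. Put
\[
\|\omega\|=\sup|\omega|+\int|\omega|\,d\lambda,\qquad
K\omega(z)=\int\frac{w}{z-w}\,\omega(w)\,d\lambda(w).
\]
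For functions of two variables, a subscript on $D$, $K$ or $\|\cdot\|$ indicates
the variable concerned.

\begin{lemma}\label{cauchy}
Let $\omega$ be continuous on $\C^*$, with $\|w^n\omega\|<\infty$ for all
$n\in\mathbb Z$, and let $c_n=\int w^{-n}\omega\,d\lambda$. With an absolute
constant $C$, for all $N,M\ge0$:
\begin{itemize}
\item[\rm(a)]
$\big|K\omega(z)+\sum_{0\le n<N}c_nz^n\big|\le C|z|^N\|w^{-N}\omega\|$;
\item[\rm(b)]
$|z|^M\big|K\omega(z)-\sum_{0<m<M}c_{-m}z^{-m}\big|\le C\|w^M\omega\|$, where
$z\neq0$ if $M>0$;
\item[\rm(c)] if $\omega=Df$, where $f$ is smooth and bounded on $\C^*$ and
vanishes for large $|z|$, then $f=K\omega$ on $\C^*$.
\end{itemize}
\end{lemma}

\begin{proof}
For $N\ge0$ and $M\ge1$ we have
\[
\frac w{z-w}
=-\sum_{0\le n<N}\Big(\frac zw\Big)^n+\Big(\frac zw\Big)^N\frac w{z-w}
=\sum_{0<m<M}\Big(\frac wz\Big)^m+\Big(\frac wz\Big)^M\frac z{z-w}.
\]
Both $|w/(z-w)|$ and $|z/(z-w)|$ are at most $(|z|+|w|)/|z-w|$. This function is
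at most $5$ outside the disc $|w-z|<|z|/2$. For $z\ne0$, its $\lambda$-integral
over that disc is finite and, by invariance, independent of $z$. This proves (a)
and (b), the case $M=0$ being the case $N=0$.

For (c), apply the Cauchy--Pompeiu formula \cite[Theorem 1.2.1]{Ho},
\[
f(z)=\frac1{2\pi i}\int_{\partial U}\frac{f(w)}{w-z}\,dw
     +\int_U\frac w{z-w}\,Df(w)\,d\lambda(w),\qquad z\in U,
\]
to the annulus $U=\{\rho<|w|<1/\rho\}$. The boundary term is $O(\rho)$ as
$\rho\to0$.
\end{proof}

For the rest of this section we write
\[
s=A/|\eta|^p,\qquad t=B|X|^p,\qquad \tau=\max(s,t).
\]
The assumption $A\le Br_0^p$ says exactly that
\begin{equation}\label{ts}
t\ge s\quad\text{when }|\eta X|\ge r_0 .
\end{equation}

\begin{lemma}\label{stirling}
For $0<|\eta|\le\eta_0$, $X\in\C$ and $n,M\ge0$,
\[
|X|^Me^{-\tau}\le C\,\Gamma_{n,M}\,|\eta|^{n+p/4}(1+|X|)^{-p/4}.
\]
In particular, taking $X=0$ and $M=0$, we have
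$e^{-s}\le C\Gamma_{n,0}|\eta|^{n+p/4}$.
\end{lemma}

\begin{proof}
Let $c=(n+M)/p$. The maximum of $\tau^{c+1/2}e^{-\tau}$ is
$((c+\frac12)/e)^{c+1/2}$, which is $O(\Gamma(c+1))$ by Stirling's formula.
Hence
\[
|\eta|^{-n}|X|^Me^{-\tau}\le A^{-n/p}B^{-M/p}\tau^ce^{-\tau}
\le C\Gamma_{n,M}\,\tau^{-1/2}.
\]
Finally, $\tau^{-1/4}$ is both $O(|\eta|^{p/4})$ and $O((1+|X|)^{-p/4})$.
\end{proof}

The two spare factors are what makes our integrals converge:
$|\eta|^{p/4}$ restricted to $|\eta|\le\eta_0$, and $(1+|X|)^{-p/4}$ restricted
to $|X|\ge1$, have finite norm $\|\cdot\|$.

\subsection{Gluing and splitting.}

We now prove Theorem~\ref{RS}. Multiplying smooth partitions of unity on the
circle by radial cut-offs, we obtain
\begin{itemize}
\item $\psi_l\in C^\infty(\C^*)$, supported in $S_l$, with $\sum\psi_l=1$ for
$|\eta|\le\eta_0/2$;
\item $\chi_j\in C^\infty(\C)$, supported in $V^j\cap\{|X|\ge1\}$, with
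$\sum\chi_j=1$ for $|X|\ge|\mu|+2$.
\end{itemize}
These functions and their images under $D$ are bounded. Put
\[
Y_l^j(X,\eta)=y_l^j(\eta X,\eta),\qquad
Y^j=\sum_l\psi_l(\eta)\,Y_l^j,\qquad
F=\sum_j\chi_j(X)\,Y^j ,
\]
each product being extended by $0$. On $\{\eta\ne0,\ |\eta X|<\tilde r_0\}$, the
function $F$ is smooth and bounded. So is $Y^j$ for $X\in V^j$, and $Y^j$ is
holomorphic in $X$. These functions, and all those built from them below, vanish
for $|\eta|\ge\eta_0$.

For $\eta\in S_k$ we have
\begin{equation}\label{glue}
Y^j-Y_k^j=O(e^{-s}),\qquad D_\eta Y^j=O(e^{-s}).
\end{equation}
Indeed, if $|\eta|<\eta_0/2$, the left-hand sides equal
$\sum_l\psi_l\,(Y_l^j-Y_k^j)$ and $\sum_l(D\psi_l)(Y_l^j-Y_k^j)$, and
\eqref{hyp} applies. Otherwise they are bounded and $e^{-s}$ is bounded below.
The same argument in the variable $X$ gives
\begin{equation}\label{glueX}
Y_l^j-\sum_i\chi_iY_l^i=O(e^{-t}),\qquad \sum_i(D\chi_i)Y_l^i=O(e^{-t}).
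\end{equation}

Let $H$ be either $Y^j-F$, for $X\in V^j$, or $D_XF$, for $X\in\C$. Multiply
\eqref{glueX} by $\psi_l$ or by $D\psi_l$ and sum over $l$. This shows that
$H$ and $D_\eta H$ are $O(e^{-t})$. On the other hand, $H$ and $F$ are linear
combinations of the $Y^i$ with bounded coefficients depending only on $X$, so
\eqref{glue} applies to their $D_\eta$-derivatives. Thus
\begin{equation}\label{H}
H=O(e^{-t}),\qquad D_\eta H=O(e^{-\tau}),\qquad D_\eta F=O(e^{-s}).
\end{equation}

Choose a smooth function $\theta$ with compact support in $|x|<\tilde r_0$ and
equal to $1$ on $|x|\le r_0$. Put $\Theta(X,\eta)=\theta(\eta X)$. For fixed
$\eta$, the function $\Theta F$ has compact support in $\C^*$. So
Lemma~\ref{cauchy}(c) gives, for $X\neq0$ and by continuity for $X=0$,
\[
\Theta F=K_X[F\,D_X\Theta]+K_X[\Theta\,D_XF].
\]
By invariance, the first term equals $a(\eta X,\eta)$, where
\begin{equation}\label{a}
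a(x,\eta)=K_x\big[D\theta(x)\,F(x/\eta,\eta)\big].
\end{equation}
For all $X\in V^j$ and $\eta\in\C^*$, define
\begin{equation}\label{G}
G^j(X,\eta):=\Theta Y^j-a(\eta X,\eta)=K_X[\Theta\,D_XF]+\Theta\,(Y^j-F).
\end{equation}

The density in \eqref{a} is bounded and supported in the fixed annulus
$r_0\le|x|\le\tilde r_0$. Hence $a$ is bounded, by Lemma~\ref{cauchy}(a) with
$N=0$, and it is holomorphic in $x$ for $|x|<r_0$. Therefore $G^j$ is bounded,
and it is holomorphic in $X$ for $|\eta X|<r_0$. Moreover
\begin{equation}\label{split}
Y^j(x/\eta,\eta)=a(x,\eta)+G^j(x/\eta,\eta)\qquad\text{for }|x|<r_0.
\end{equation}
The densities in \eqref{a} and \eqref{G} are smooth, with compact support
locally uniformly in $\eta\in\C^*$. So $a$ and $G^j$ are smooth in $\eta$, and
we may differentiate under the integral sign.

\subsection{The slow part.}

The chain rule gives
$D_\eta[F(x/\eta,\eta)]=(D_\eta F-D_XF)(x/\eta,\eta)$. On the support of
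$D\theta$ this is $O(e^{-s})$, by \eqref{H} and \eqref{ts}. Hence
$D_\eta a=O(e^{-s})$ uniformly in $x$, and Lemma~\ref{stirling} gives
$\|\eta^{-N}D_\eta a\|_\eta\le C\Gamma_{N,0}$. By Lemma~\ref{cauchy}(c) and (a),
\begin{equation}\label{slow}
\Big|a(x,\eta)-\sum_{n<N}a_n(x)\eta^n\Big|\le C\Gamma_{N,0}|\eta|^N,
\qquad a_n=-\int\eta^{-n}D_\eta a\,d\lambda(\eta),
\end{equation}
and $|a_n|\le C\Gamma_{n,0}$.

\subsection{The fast part and the end of the proof.}

With $H$ as above, \eqref{H} and \eqref{ts} give
\[
D_\eta(\Theta H)=\Theta\,D_\eta H+(D\theta)(\eta X)\,H=O(e^{-\tau}).
\]
So, by \eqref{G}, we have $D_\eta G^j=K_Xq+O(e^{-\tau})$, where
$q=D_\eta(\Theta D_XF)$. The function $q$ is $O(e^{-\tau})$, vanishes for
$|X|<1$, and does not depend on $j$. By Lemma~\ref{stirling}, both
$\|X^Mq\|_X$ and $|X|^Me^{-\tau}$ are at most
$C\Gamma_{n,M}|\eta|^{n+p/4}$. Put $b_m(\eta)=\int X^mq\,d\lambda(X)$.
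Lemma~\ref{cauchy}(b) now yields, for all $n,M\ge0$, $X\in V^j$ and
$0<|\eta|\le\eta_0$,
\begin{equation}\label{master}
|X|^M\Big|D_\eta G^j(X,\eta)-\sum_{0<m<M}b_m(\eta)X^{-m}\Big|
\le C\,\Gamma_{n,M}\,|\eta|^{n+p/4}.
\end{equation}

We use this estimate twice. First, with $M=0$ and $n=N$, it gives
$\|\eta^{-N}D_\eta G^j\|_\eta\le C\Gamma_{N,0}$. By Lemma~\ref{cauchy}(c) and
(a),
\begin{equation}\label{fast}
\Big|G^j(X,\eta)-\sum_{n<N}g_n^j(X)\eta^n\Big|\le C\Gamma_{N,0}|\eta|^N,
\qquad g_n^j=-\int\eta^{-n}D_\eta G^j\,d\lambda(\eta).
\end{equation}
Second, divide \eqref{master} by $|\eta|^n$ and integrate with respect to
$d\lambda(\eta)$ over $|\eta|\le\eta_0$. This gives \eqref{cae2} for $g_n^j$,
with the numbers $g_{nm}=-\int\eta^{-n}b_m\,d\lambda$, which do not depend on
$j$. These integrals converge because $|b_m|\le\|X^mq\|_X$.

By \eqref{slow}, $a_n$ is the uniform limit of
$\eta^{-n}\big(a-\sum_{k<n}a_k\eta^k\big)$ as $\eta\to0$. By induction on $n$,
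it is holomorphic for $|x|<r_0$. In the same way \eqref{fast} shows that $g_n^j$
is holomorphic on $V^j$, since every compact subset of $V^j$ lies in
$|\eta X|<r_0$ for small $\eta$.

Finally, $Y_l^j-Y^j=O(e^{-s})=O(\Gamma_{N,0}|\eta|^N)$, by \eqref{glue} and
Lemma~\ref{stirling}. Together with \eqref{split}, \eqref{slow} and
\eqref{fast}, this gives \eqref{cae1} for $y_l^j$. Theorem~\ref{RS} is
proved.\qed

\section{Composite expansions at a turning point.}\label{ode}

Let $p\ge2$ be an integer, $\eps=\eta^p$ and $0<\delta<\pi/4$. Consider the
equation
\begin{equation}\label{eq}
\eps y'=px^{p-1}y+\eps h(x,\eps)+yP(x,y,\eps),
\end{equation}
where $h$ and $P$ are holomorphic and bounded for $|x|<r_0$, $|y|<r_2$ and
$\eps\in S(-\delta,\delta,\eps_0)$. We assume that they have uniform Gevrey-$1$
expansions in $\eps$: for some $L$, the remainders of order $N$ are
$O(L^NN!\,|\eps|^N)$.

\begin{theorem}\label{turn}
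Assume that, for some $r\in\{1,\dots,p-1\}$,
\[
h(x,0)=O(x^{r-1}),\qquad
P(x,y,0)=\sum_{m\ge0,\ \nu\ge1,\ m+r\nu\ge p-1}P_{m\nu}\,x^my^\nu ,
\]
and let $0<r_1<r_0(\cos\delta)^{1/p}$. Then there are $\mu<0$ and $\eta_1>0$
such that, for each $j=0,\dots,p-1$, equation \eqref{eq} has a holomorphic
solution $y=O(\eta^r)$ with a Gevrey CAE of order $1/p$ for
\[
\eta\in S\big(-\tfrac\delta p,\tfrac\delta p,\eta_1\big),\qquad
x\in V\big(\tfrac{2\pi j-3\pi/2+2\delta}p,\tfrac{2\pi j+3\pi/2-2\delta}p,
r_1,\mu|\eta|\big).
\]
If $P_{m\nu}=0$ whenever $m+r\nu=p-1$, the same holds for every $\mu>0$, with
$\eta_1$ depending on $\mu$.
\end{theorem}

\noindent\textsc{Remark.}
The first assertion contains \cite[Th\'eor\`eme 6.15]{FS}. The second contains
\cite[Th\'eor\`eme 6.12]{FS}, on the quasi-linear equation
$\eps y'=px^{p-1}y+\eps Q(x,y,\eps)$. To see this, take $r=1$,
$h=Q(x,0,\eps)$ and $P=\eps(Q-h)/y$.

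\begin{proof}
We decrease $\eta_1$ whenever necessary.

\medskip\noindent\emph{The equation in the variable $Z=x^p/\eps$.}
Cover $0<|\eta|<\eta_1$ by finitely many sectors
$S_l=e^{i\varphi_l}S(-\delta/p,\delta/p,\eta_1)$, with $\varphi_1=0$. We use the
Borel--Ritt--Gevrey theorem \cite[Chapter 4]{Ba}: a series whose coefficients
lie in a Banach space and are $O(L^nn!)$ is the Gevrey-$1$ expansion of a
holomorphic function on any given bounded sector of opening less than $\pi$. It
provides functions $h_l,P_l$ for $\eta\in S_l$ with the same uniform expansions
as $h,P$. We take $h_1=h$ and $P_1=P$. Truncating the expansions near the order
$1/(L|\eps|)$ shows that $h_k-h_l$ and $P_k-P_l$ are \emph{exponentially
small}, that is, $O(e^{-A/|\eps|})$ for some $A>0$.

With $x=\eta X$, $y=\eta^rY$ and $Z=X^p$, the equation with coefficients
$h_l,P_l$ becomes
\begin{equation}\label{eqZ}
\frac{dY}{dZ}=Y+\Phi_l,\qquad
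\Phi_l=\frac{\eta^{1-r}h_l(\eta X,\eps)
 +\eta^{1-p}\,Y P_l(\eta X,\eta^rY,\eps)}{pX^{p-1}}.
\end{equation}
By the hypotheses and Schwarz's lemma,
\[
h_l=O\big(|x|^{r-1}+|\eps|\big),\qquad
P_l=O\Big(|\eps|+\sum_{\nu=1}^{p-1}|x|^{\max(p-1-r\nu,0)}|y|^\nu\Big).
\]
So the numerator of $\Phi_l$ is $O(|X|^{p-2})$ for $1\le|X|<r_0/|\eta|$ and
$|Y|\le2$. With Cauchy's inequality, it follows that $\Phi_l$ and
$\partial_Y\Phi_l$ are $O(1/|X|)$ for $|Y|\le1$. Also, $\Phi_k-\Phi_l$ is
exponentially small.

\medskip\noindent\emph{Descending segments.}
Choose $r_1^p<\rho_1<\rho_2<\rho_3\cos\delta$ with $\rho_3<r_0^p$, and then
\[
0<\sigma<\min\Big(\sin\delta,\ \frac{\rho_2-\rho_1}{\rho_2+\rho_1},\
\frac{\rho_3\cos\delta-\rho_2}{\rho_3+\rho_2}\Big).
\]
Fix $R\ge1$ such that $|\Phi_l|$ and $|\partial_Y\Phi_l|$ are at most $\sigma/2$
for $|Y|\le1$ and $R\le|Z|\le\rho_3/|\eps|$. Say that the segment from $Z'$ to
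$Z$ \emph{descends} if $\re(Z'-Z)\ge\sigma|Z'-Z|$.

Consider such a segment in this annulus, with arc length $u$. While $|Y|\le1$,
we have $d|Y|/du\le-\sigma|Y|+\sigma/2$. Hence a solution with $|Y(Z')|\le1$
continues up to $Z$, and $|Y|\le1$ all along. Let $W$ be the difference of two
such solutions, for the indices $k$ and $l$. Then
$d|W|/du\le-\frac\sigma2|W|+\sup|\Phi_k-\Phi_l|$, so
\begin{equation}\label{diff}
|W(Z)|\le|W(Z')|\,e^{-\sigma|Z-Z'|/2}+\tfrac2\sigma\sup|\Phi_k-\Phi_l|.
\end{equation}

\medskip\noindent\emph{The solutions.}
Fix $j$ and $l$. We work on the sector $|\arg Z|<3\pi/2$ of the Riemann surface
of the logarithm, with $\arg X=(\arg Z+2\pi j)/p$. Consider the half-planes
$H_\pm=\{\re Z\pm\im Z>2R\}$, centred on $\arg Z=\pm\pi/4$, and the points
$Z_\pm=(-1\pm4i)R\in H_\pm$. Let $T_\pm$ be the convex cone formed by the
descending segments issuing from $Z_\pm$. It lies in $\re Z\le-R$, with
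$\pi/2<\pm\arg Z<3\pi/2$. All four sets lie in $|Z|\ge R$. Finally, let
$\Delta=\{|Z|\le\rho_2/|\eps|\}$.

Let $Y_l^j$ be the solution of \eqref{eqZ} that vanishes at
$Z_0=\rho_3e^{ip\varphi_l}/\eps$. For $\eta\in S_l$ we have
$|\arg Z_0|<\delta$. So $Z_0\in H_+\cap H_-$, and every segment from $Z_0$ to
$\Delta$ descends. Hence $Y_l^j$ continues from $Z_0$ to $H_\pm\cap\Delta$, and
then from $Z_\pm$ to $T_\pm\cap\Delta$. These continuations agree on the
overlaps, since $H_+\cap H_-$ and $H_\pm\cap T_\pm\cap\Delta$ are convex and
contain $Z_0$ and $Z_\pm$ respectively. The resulting function is holomorphic in
$(X,\eta)$ and bounded by $1$.

Let $|Z|\ge R'$, with $R'$ a large constant. If $|\arg Z|\le\pi/2+\delta$, then
$Z\in H_+\cup H_-$. If $\pi/2+\delta\le|\arg Z|\le3\pi/2-\delta$, then
$\re Z\le-|Z|\sin\delta$, and $Z\in T_+\cup T_-$ because $\sigma<\sin\delta$.
Thus $Y_l^j$ is defined for $\eta\in S_l$, $|\eta X|^p\le\rho_2$ and $X$ in the
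closure of
\[
V^j=V\big(\tfrac{2\pi j-3\pi/2+\delta}p,\tfrac{2\pi j+3\pi/2-\delta}p,
\infty,\mu\big),\qquad \mu=-(R')^{1/p}.
\]

\medskip\noindent\emph{Their differences.}
Let $|Z|<\rho_1/|\eps|$. If $Z\in H_\pm$, the segment from the real point
$\rho_2/|\eps|$ to $Z$ lies in $H_\pm\cap\Delta$, descends, and has length at
least $(\rho_2-\rho_1)/|\eps|$. By \eqref{diff}, $Y_k^j-Y_l^j$ is exponentially
small at such points, in particular at $Z_\pm$. By \eqref{diff} with $Z'=Z_\pm$,
it is exponentially small on $T_\pm\cap\Delta$ too.

If $X\in V^i\cap V^j$ with $i\ne j$, then $\re Z\le-|Z|\sin\delta$. So the
radial segment from $R'Z/|Z|$ to $Z$ descends, and \eqref{diff} with $k=l$ gives
$Y_l^i-Y_l^j=O(e^{-\sigma|X|^p/2})$.

Theorem~\ref{RS} therefore applies to the functions
$\eta^rY_l^j(x/\eta,\eta)$, with the radii $r_1<\rho_1^{1/p}$. For $l=1$ this is
the first assertion, since $x/\eta\in V^j$ on the domain of the statement.

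\medskip\noindent\emph{Positive values of $\mu$.}
Under the additional hypothesis, for bounded $X$ and $Y$, the equation reads
\[
dY/dX=pX^{p-1}Y+cX^{r-1}+O(\eta)
\]
with a constant $c$. Given $\mu'>0$, fix a disc centred at $0$ of radius greater
than $\max(\mu',|\mu|)$, and a point of $V^j$ in it. The limit equation is
linear. So, by Gronwall's lemma, for small $\eta$ the solution $Y_l^j$ continues
from this point to the whole disc and is uniformly bounded there, and
$Y_k^j-Y_l^j$ remains exponentially small. The continuation agrees with $Y_l^j$
on the part of $V^j$ inside the disc, which is connected. For bounded $X$, the
second condition in \eqref{hyp} only asks for boundedness. Hence
Theorem~\ref{RS} applies with $\mu'$ in place of $\mu$.
\end{proof}

\section{Historical remarks.}\label{history}

The one-variable criterion is due to Ramis and Sibuya, see \cite{RaSi}. Up to
minor changes in the hypotheses, Theorems~\ref{RS} and~\ref{turn} are due to
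Fruchard and Sch\"afke \cite{FS}. Their theory was announced in \cite{FSnote},
published as the book \cite{FSbook}, and applied to difference equations in
\cite{FSdiff}. Theirs is the only earlier method of proof of Theorem~\ref{RS}
that we know of; our comparisons and numbering refer to \cite{FS}.

Two ideas of Section~\ref{main} come from that proof. One is to separate the
slow and fast parts by a Cauchy formula in $x$. The other is to bound a double
difference by the smaller of the two exponentials \cite[\S5.4]{FS}. What differs
is that our fast part $G^j$ is a single function on the whole product
$V^j\times\C^*$, which we expand at $X=\infty$ \emph{before} extracting its
coefficients in $\eta$. The differences $g_n^{j+1}-g_n^j$, whose study is the
most technical step in \cite{FS}, then never have to be estimated.

The tools are classical. Solving a Cousin problem by a partition of unity and a
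Cauchy transform is standard \cite[\S1.4]{Ho}, and Malgrange \cite{Mal} brought
smooth methods of this kind to sectorial asymptotics. Reading Gevrey regularity
from the decay of a $\bar\partial$-derivative is the principle of Dyn'kin's
pseudoanalytic extension \cite{Dy}; see Thilliez \cite{Th} for a use of flat
$\bar\partial$-derivatives on sectors.

Section~\ref{ode} follows the strategy of \cite{CRSS} and \cite[\S6]{FS}:
construct solutions along descending paths, then compare them. Its only economy
is that, in the variable $Z$, straight segments and the one inequality
\eqref{diff} suffice.

Among related theories in several variables are Majima's strong asymptotic
expansions \cite{Maj} and the monomial expansions of \cite{CMS}. As observed in
\cite{FS}, the latter correspond to CAEs on a full annulus in $X$. They were
extended in \cite{MS}, which contains a Ramis--Sibuya theorem for expansions
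with respect to an analytic germ.

\end{document}
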